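\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ga}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Te}{\Theta}
\newcommand{\si}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bc}{{\bf c}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\\}

\begin{document}

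\begin{center}
{\Large\bf Theta-function solutions of the periodic Toda lattices\\[1mm]
of all affine types via the projection procedure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the infinite minors that the projection method assigns to a
periodic Toda lattice. For every simply laced root system and all real Cauchy
data, each minor is a Gaussian multiplied by a theta series. The period matrix
is given by integrals over bands and gaps, and the initial point is fixed by the
Berry phase of the Lax operator. This solves the Cauchy problem explicitly for
every affine Dynkin diagram, including $E_8^{(1)}$.
\end{abstract}

\section{Introduction}

A periodic Toda lattice is attached to every affine Dynkin diagram \cite{Bo}.
These systems are reductions of a free motion on a loop group, so their Cauchy
problem can be treated by the projection method \cite{RS,GW,Ol}. One forms the
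loop $\exp(tL(z))$ from the initial Lax operator and extracts the diagonal part
of its Birkhoff decomposition. This part is expressed through functions
$\tau_i(t)$, one for each node of the diagram, which play the role of principal
minors. For the open lattices they are finite sums of exponentials \cite{Ko3}.
For the periodic lattices they are determinants of infinite order, or matrix
elements in infinite-dimensional representations, and the answer is implicit.

A second approach starts from the spectral curve. For ${\rm sl}_N$ it leads to
Krichever's formula in Riemann theta functions \cite{Kr,KV}. Olshanetsky
\cite{Ol} set the two answers side by side and suggested that the ratios of
theta functions are the ratios of semi-infinite minors. For ${\rm SL}_N$,
identities between such minors and theta functions are known \cite{SW,Sch}. For
other root systems the flows are known to be linear on Prym varieties (see
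Section 5). However, we know of no explicit solution of the Cauchy problem in
the theta functions of these varieties for the types $F_4$, $E_6$, $E_7$, $E_8$.

Here we calculate the $\tau_i$ directly from the projection formula. For a
simply laced root system, any real Cauchy data and any node of level one we
obtain
$$
\tau_i(\bt)=e^{\frac12q(\bt)-(\zeta,x(\bt))}\,
\frac{\Te_i(x_0+x(\bt))}{\Te_i(x_0)},\qquad \nabla\log\Te_0(x_0)=\zeta .
$$
The theta series $\Te_i$, the linear map $x(\bt)$ and the quadratic form
$q(\bt)$ depend only on the spectral curve. The vector $\zeta$ is the Berry
phase of $L(z)$ along $|z|=1$. It takes the place of the Abel map of a divisor.
The curve may be singular, and a similar formula holds at every level
(Theorem \ref{main}). We also show that the level one functions give all the
coordinates, and that every other affine type is contained in a simply laced
one. In particular, the $E_8^{(1)}$ lattice is solved by a single theta function
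of at most eight variables.

\section{Periodic Toda lattices and loop groups}

\noindent{\bf 1. Definition of the lattices.}\\
Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$ and rank $r$,
and let $G$ be its simply connected group. The other types are treated in
Section 3.3. Normalize the invariant form by $(\al,\al)=2$ for roots $\al$, and
identify the real Cartan subalgebra $\h$ with its dual. Let $Q$ be the root
lattice, $W$ the Weyl group and $h$ the Coxeter number. Let $\al_i$ and $\om_i$
be the simple roots and the fundamental weights, and $\theta=\sum n_i\al_i$ the
highest root. Put $\al_0=-\theta$, $n_0=1$, $\om_0=0$ and
$A_{ij}=(\al_i,\al_j)$.

The lattice has coordinates $u\in\h$, momenta $v\in\h$ and the Hamiltonian
\begin{equation}\label{H}
H=\tfrac12(v,v)+\sum_{i=0}^ra_i,\qquad a_i=\nu_ie^{-(\al_i,u)},\quad \nu_i>0 .
\end{equation}
The equations of motion $\dot u=v$, $\dot v=\sum a_i\al_i$ are equivalent to
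\begin{equation}\label{eom}
\p_t^2\log a_i=-\sum_{j=0}^rA_{ij}a_j,\qquad \prod_{i=0}^ra_i^{n_i}={\rm const}.
\end{equation}

\head{2. Lax operator.}
Take a Chevalley basis with $E_\al^*=E_{-\al}$ and $(E_\al,E_{-\al})=1$. Put
$e_i=E_{\al_i}$, $f_i=E_{-\al_i}$ for $i\ge1$, and $e_0=zE_{-\theta}$,
$f_0=z^{-1}E_\theta$. The Lax operator
\begin{equation}\label{L}
L(z)=v+\sum_{i=0}^r\sqrt{a_i}\,(e_i+f_i)
\end{equation}
is Hermitian on $|z|=1$. Let $I_1(y)=\frac12(y,y)$, $I_2,\dots,I_r$ be
homogeneous basic invariants of $\g$, real on $\h$, in order of increasing
degree. The last one has degree $h$, and the others have smaller degrees. Put
$$
X_j(z)=\nabla I_j(L(z)),\qquad X_1=L .
$$
These loops are Hermitian on the circle and commute pointwise.

Give $z^nE_\al$ the degree $nh+{\rm ht}\,\al$, and $z^n\h$ the degree $nh$.
Then $L$ has components of degrees $0,\pm1$, and all components of $X_j$ have
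degrees strictly between $-h$ and $h$. The same count gives
\begin{equation}\label{curve}
I_j(L(z))=H_j+\delta_{jr}\,\kappa w,\qquad w=z+z^{-1},
\end{equation}
with real $H_j$ and $\kappa$. Here $\kappa\ne0$, because
$\sum\sqrt{a_i}\,e_i$ is regular semisimple for $z\neq0$ \cite{Ko1}. The $H_j$
are the integrals of motion, and $H_1=H$.

\head{3. Minors on the loop group.}
Let $LG$ be the group of smooth loops $\{|z|=1\}\to G$. Let $N_+$ consist of the
loops that extend holomorphically to $|z|<1$ and are upper unipotent at $z=0$.
Put $N_-=N_+^*$, and let $\n_\pm$ be the Lie algebras of $N_\pm$. We use three
standard facts \cite[Chs.~4, 8, 9, 11]{PS}.

(a) Every loop is a unitary loop multiplied by $e^\phi n$, with unique
$\phi\in\h$ and $n\in N_+$.

(b) There is a holomorphic central extension $\widehat{LG}$ by $\mathbb C^*$,
split over $N_\pm$ and over the constant loops. Its Lie algebra has a central
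generator $\bc$ and the cocycle
$\Om(\xi,\eta)=\frac1{2\pi\ii}\oint(d\xi,\eta)$. The adjoint action is
\begin{equation}\label{Ad}
\widehat{\rm Ad}_\gamma\,\eta=\gamma\eta\gamma^{-1}+P(\gamma,\eta)\,\bc,\qquad
P(\gamma,\eta)=\frac1{2\pi\ii}\oint(\gamma^{-1}d\gamma,\eta).
\end{equation}
We write $\Exp$ for the exponential map of $\widehat{LG}$.

(c) Let $\La=\sum_{i=0}^rm_i\La_i\neq0$ be a dominant integral weight, of level
$k=\sum m_in_i$ and with finite part $\bar\La=\sum m_i\om_i$. There is a
holomorphic function $\Delta_\La$ on $\widehat{LG}$, invariant under $N_-$ on
the left and $N_+$ on the right. It is multiplied by $e^{(\bar\La,\phi)+ks}$
when its argument is multiplied by $e^{\phi+s\bc}$ on either side. On the
unitary real form it equals the matrix element $\langle\La|\gamma|\La\rangle$ of
the unitary representation with highest weight $\La$. The weights of $\h$ in
this representation lie in $\bar\La+Q$.

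The functions $\Delta_\La$ are the regularized principal minors. We shall also
use two simple properties of $\Om$. For $\xi=\sum\xi_nz^n\in\n_+$ we have
\begin{equation}\label{pos}
\Om(\xi,\xi^*)=\sum_{n\ge1}n\|\xi_n\|^2,\qquad \|y\|^2=(y,y^*).
\end{equation}
This vanishes only when $\xi$ is a constant nilpotent element. Moreover
$\Om(X_j,X_l)=0$. Indeed, this number is real because the $X_j$ have real
coefficients in the Chevalley basis, and it is imaginary because they are
Hermitian.

\section{Solutions via the projection method}

\noindent{\bf 1. Linearization.}\\
Fix the Cauchy data. For real times $\bt=(t_1,\dots,t_r)$, with $t=t_1$, put
\begin{equation}\label{tau}
X=\sum_jt_jX_j,\qquad \tau_\La(\bt)=\Delta_\La(\Exp X),\qquad
\tau_i=\tau_{\La_i}.
\end{equation}
By (a), $e^{X/2}$ is a unitary loop multiplied by $b=e^{\phi/2}n$. Hence
\begin{equation}\label{birk}
e^X=b^*b=n^*e^\phi n .
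\end{equation}
The loop $L(\bt)=bLb^{-1}$ has no components of degree less than $-1$. It is
also unitarily conjugate to $L$, since $e^{X/2}$ commutes with $L$. So it has
the form (\ref{L}), with $u(\bt)=u+\phi$ and some momenta $v(\bt)$. The next
statement is the Kostant--Goodman--Wallach formula \cite{Ko3,GW}. We recall the
proof to fix the normalizations.

\begin{prop}\label{proj}
As a function of $t$, the pair $(u(\bt),v(\bt))$ solves the equations of motion,
and
\begin{equation}\label{KGW}
(\om_i,u(\bt)-u)=\log\frac{\tau_i(\bt)}{\tau_0(\bt)^{n_i}},\qquad
a_i(\bt)=\p_t^2\log\tau_i(\bt).
\end{equation}
If $\tau_\La^{\bs}$ is constructed from $L(\bs)$ in place of $L$, then
\begin{equation}\label{shift}
\tau_\La(\bs+\bt)=\tau_\La(\bs)\,e^{k\ell_{\bs}(\bt)}\,\tau_\La^{\bs}(\bt),
\end{equation}
where $\ell_{\bs}$ is a linear function that does not depend on $\La$.
\end{prop}

\pf In the extension, (\ref{birk}) becomes $\Exp X=n^*e^{\phi+s\bc}n$. So
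$\tau_i=e^{(\om_i,\phi)+n_is}$, which gives the first formula in (\ref{KGW}).

Since $\Om(X_j,X_l)=0$, the element $\Exp X$ is multiplicative in $\bt$. Let $b$
be the factor at the time $\bs$. By (c),
$\tau_\La(\bs+\bt)=\tau_\La(\bs)\Delta_\La(b\,(\Exp X)\,b^{-1})$. Now
(\ref{shift}) follows from (\ref{Ad}), because
$bX_jb^{-1}=\nabla I_j(L(\bs))$.

At $\bt=0$ we have $\p_t\tau_i=\langle\La_i|L|\La_i\rangle=(\om_i,v)$ and
$\p_t^2\tau_i=(\om_i,v)^2+a_i$. By (\ref{shift}), at all times
$\p_t\log(\tau_i/\tau_0^{n_i})=(\om_i,v(\bt))$ and
$\p_t^2\log\tau_i=a_i(\bt)$. Thus $\dot u=v$ and
$(\om_i,\dot v)=a_i-n_ia_0$, as required. \epf

The other times $t_j$ correspond to the Hamiltonians $H_j$ \cite{RS}.

\head{2. Reduction to level one.}
It is enough to know the $\tau_i$ with $n_i=1$. They give $a_i$ for these nodes
by (\ref{KGW}). If the functions $a$ are known at a node and at all its
neighbours but one, then (\ref{eom}) gives the remaining one by differentiation.
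In the types $A$, $D$, $E_6$ and $E_7$ this reaches every node.

In type $E_8$ the recursion stops at the branch node. Number the long chain
$0,1,\dots,5$, so that $5$ is the branch node. Let its other neighbours be $6$
and $8$, and let $7$ be attached to $6$. Then $n_6=4$, $n_7=2$, $n_8=3$. Put
$$
D_0=1,\qquad D_l=\det\left(\p_t^{\,i+j}\tau_0\right)_{0\le i,j<l}.
$$
Let $\tilde D_8$ be obtained from $D_8$ by replacing the last column with
$(\p_t^{\,i}\p_{t_2}\tau_0)_{0\le i\le7}$. The time $t_2$ belongs to the
invariant $I_2$ of degree $8$.

\begin{prop}\label{E8}
In type $E_8$ one can scale $I_2$ so that
$$
\nabla I_2(f_0+\dots+f_8)\,|\La_0\rangle=(3f_6-4f_8)f_5f_4\cdots f_0|\La_0\rangle .
$$
Then $a_l=D_lD_{l+2}/D_{l+1}^2$ for $0\le l\le5$, and
\begin{equation}\label{a68}
a_6=\frac{D_6\,(4D_8+\tilde D_8)}{7D_7^2},\qquad
a_8=\frac{D_6\,(3D_8-\tilde D_8)}{7D_7^2}.
\end{equation}
The function $a_7$ is found from the product in {\rm(\ref{eom})}.
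\end{prop}

\pf The ratios do not change when $\tau_0$ is multiplied by the exponential of
an affine function. By (\ref{shift}) we may therefore take $\bt=0$. The entries
of the determinants are then scalar products of the vectors
$L^i|\La_0\rangle$ and $X_2|\La_0\rangle$.

Grade the module by the number of operators $f_i$ applied to $|\La_0\rangle$,
and put $\psi_l=f_{l-1}\cdots f_0|\La_0\rangle$. These are extremal vectors. For
$1\le l\le5$ the weight of $\psi_l$ is $\La_l-\La_{l-1}$, and the weight of
$\psi_6$ is $\La_6+\La_8-\La_5$. By ${\rm sl}_2$ theory, the subspace of degree
$l\le6$ is spanned by the unit vector $\psi_l$. The subspace of degree $7$ has
the orthonormal basis $f_6\psi_6$, $f_8\psi_6$. Put
$\beta=(a_0\cdots a_5)^{1/2}$. Modulo vectors of lower degree,
\begin{align*}
L^l|\La_0\rangle&=(a_0\cdots a_{l-1})^{1/2}\psi_l\qquad(l\le6),\\
L^7|\La_0\rangle&=\beta\,(\sqrt{a_6}\,f_6+\sqrt{a_8}\,f_8)\psi_6,\\
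X_2|\La_0\rangle&=\beta\,(c\sqrt{a_6}\,f_6+c'\sqrt{a_8}\,f_8)\psi_6 .
\end{align*}
The real numbers $c,c'$ do not depend on the data. Indeed, the component of
$X_2$ of degree $-7$ is $\nabla I_2(\sum\sqrt{a_i}f_i)$, and it is covariant
under diagonal conjugations and rescalings of $z$.

To find $c:c'$, take $a_i=n_i$ and put $e=\sum\sqrt{n_i}\,e_i$, $f=e^*$,
$Z=\nabla I_2(f)$. The loops $e$ and $f$ commute pointwise and are regular
semisimple. So $Z\ne0$, and $e,f,Z,Z^*$ lie pointwise in one Cartan subalgebra.
The degrees of $e$ and $Z$ do not cancel, so $\Om(e,Z)=0$ and
$eZ|\La_0\rangle=0$. Hence $Z|\La_0\rangle$ is orthogonal to
$f^7|\La_0\rangle$, that is, $4c+3c'=0$. Also
$\|Z|\La_0\rangle\|^2=\Om(Z^*,Z)>0$ by (\ref{pos}). Thus we can scale $I_2$ to
make $(c,c')=(3,-4)$.

Orthogonalization now gives $D_{l+1}=D_l\,a_0\cdots a_{l-1}$ for $l\le6$, and
$$
D_8=D_7\beta^2(a_6+a_8),\qquad \tilde D_8=D_7\beta^2(3a_6-4a_8).
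$$
Since $\beta^2=D_7/D_6$, the formulae follow. \epf

\head{3. The remaining affine types.}
Let $A'$ be any affine Cartan matrix, twisted or not. Its lattice is given by
(\ref{eom}) with $A'$ in place of $A$ and a left null vector of $A'$ in place of
$(n_i)$. It is a subsystem of a simply laced lattice, by the usual unfolding.

Choose positive integers $N_i$ with $N_iA'_{ij}=N_jA'_{ji}$, and take $N_i$
vertices of colour $i$. For $j\ne i$, join each vertex of colour $i$ by
$-A'_{ij}$ edges to vertices of colour $j$. Multiple edges are allowed. Keep one
connected component, and let $N_i$ now count its vertices of colour $i$. A
positive right null vector $(m_i)$ of $A'$ lifts to a positive null vector of
the symmetric Cartan matrix of this graph. So the graph is an extended Dynkin
diagram of type $A$, $D$ or $E$ \cite[Ch.~4]{Kac}.

Assign the function $a_i$ to every vertex of colour $i$. The differential
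equations (\ref{eom}) hold by construction. The product is constant because
$(N_im_i)$ is a left null vector of $A'$. Thus it suffices to solve the simply
laced lattices, provided that we do so for {\em all} real data. Symmetric data
need not be generic.

\section{Algebro-geometric calculations}

\noindent{\bf 1. Bands and gaps.}\\
The spectral (cameral) curve is given by
$$
I_j(\la)=H_j+\delta_{jr}\kappa w,\qquad \la\in\h_{\mathbb C},\quad j=1,\dots,r .
$$
Consider the Gram matrix $\Gamma_{jl}(w)=(X_j,X_l)$. Its entries are invariants
of degree less than $2h$, so they are affine functions of $w$. Its determinant
is a nonzero multiple of $\prod_{\al>0}(\al,\la)^2$. This invariant has degree
$rh$ and does not vanish at $\sum e_i$, where $I_r$ is the only nonzero basic
invariant. Hence $\det\Gamma$ has degree exactly $r$ in $w$.

On $[-2,2]$ the matrix $\Gamma(w)$ is positive semidefinite. A null vector of
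$\Gamma(0)$ would then be a null vector for all $w$, so $\Gamma(0)>0$.
Diagonalizing the pencil, we obtain constant real combinations $Y_1,\dots,Y_r$
of the $X_j$ such that
\begin{equation}\label{Y}
(Y_j,Y_l)=\delta_{jl}\,(1-w/U_j),\qquad U_j\in\mathbb R,\quad |U_j|\ge2 .
\end{equation}
The $U_j$ are the branch points. Let $\la(w)$ be the branch that lies in the
dominant chamber for $-2<w<2$, continued to the closed upper half-plane. Let
$y_j(w)\in\h_{\mathbb C}$ be obtained from $Y_j$ by replacing $L(z)$ with
$\la(w)$. The $y_j$ also satisfy (\ref{Y}).

The pencil $\Gamma$, and the two-colouring of the diagram in the next lemma, go
back to Saito's study of the orbit space \cite{Sa}. We prove directly what we
need.

\begin{lem}\label{gaps}
The $Y_j$ can be numbered so that the following holds.

{\rm(i)} At a branch point $U$, the positive roots orthogonal to $\la(U)$ are
the $\al_i$ with $U_i=U$. For these $i$ one has $y_i(U)=0$. The monodromy of
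$\la$ around $U$ is the product of the reflections in these roots.

{\rm(ii)} If $i\ne j$ and $U_iU_j>0$, then $(\al_i,\al_j)=0$.

{\rm(iii)} For real $w$, the vector $\overline{\la(w)}$ is obtained from
$\la(w)$ by the reflections in the $\al_i$ with $w/U_i>1$.
\end{lem}

\pf We allow $\la(0)$ to be any point of the open chamber. Then (\ref{Y}) still
holds, with real $U_j\ne0$.

For real $w$ away from the branch points, $\bar\la=\si\la$ for a locally
constant involution $\si\in W$. Let $\h_\pm(\si)$ be its eigenspaces. Since
$\bar y_j=\si y_j$, the $y_j$ form a real basis of
$\h_+(\si)\oplus\ii\h_-(\si)$. So $\dim\h_-(\si)$ is the number of $j$ with
$w/U_j>1$.

Let $U$ be a branch point of multiplicity $m$, and let $V\subset\h$ be the span
of the roots orthogonal to $\la(U)$. The vectors $y_j(U)$ span
$V^\perp_{\mathbb C}$ \cite{St}, and the form is nondegenerate on this space. By
(\ref{Y}), $\dim V=m$, and $y_j(U)=0$ when $U_j=U$.

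Let $\si$ be the involution just before $U$, as one moves away from $0$, and
$\si'$ the one just after. By Schwarz reflection, the local monodromy is
$s=\si\si'$ or its inverse. It fixes $\la(U)$, so the image of $s-1$ lies in
$V$. From $\si'=\si s$ we get
$$
\h_-(\si')\subset\h_-(\si)+{\rm Im}(s-1).
$$
The left side has dimension $\dim\h_-(\si)+m$. Therefore ${\rm Im}(s-1)=V$ and
$\h_-(\si')=\h_-(\si)\oplus V$. Both involutions equal $-1$ on $\h_-(\si)$, so
$s$ fixes this space, and it is orthogonal to $V$. It follows that $s=-1$ on $V$
and $s=1$ on $V^\perp$.

Thus $\la$ is holomorphic in $\sqrt{w-U}$. Each positive root orthogonal to
$\la(U)$ contributes at least one factor $w-U$ to $\det\Gamma$. So there are at
most $m$ such roots. They span $V$, so there are exactly $m$. A root system with
as many positive roots as its rank is $mA_1$, so they are mutually orthogonal.
They are also orthogonal to the roots of the earlier branch points on the same
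side, which span $\h_-(\si)$.

We have obtained a list of $r$ positive roots with the stated properties. It
remains to see that they are the simple roots. Under a small change of $\la(0)$,
the point $U$ splits into nearby branch points of total multiplicity $m$. Their
roots are $m$ distinct positive roots among those of $U$. So the list is locally
constant, and hence constant on the chamber. Now let $\la(0)$ tend to a generic
point of the wall of $\al_i$. Then $\det\Gamma(0)\to0$, while the leading
coefficient of $\det\Gamma$ is fixed. So the branch point $U$ nearest to $0$
tends to $0$, and $\la(U)$, which lies in the closed chamber, tends to the same
point of the wall. Therefore $\al_i$ is in the list for every $i$. \epf

The interval $[-2,2]$ is the {\em band}. The $i$-th {\em gap} is the interval
between $2\epsilon_i$ and $U_i$, where $\epsilon_i={\rm sign}\,U_i$. Let $O$ be
the set of {\em open} gaps, those with $|U_i|>2$. Put
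$$
\ga={\rm span}_{\mathbb R}\{\om_i:\ i\in O\},
$$
and let $\pr$ be the orthogonal projection onto $\ga$. The vectors $\pr\al_i$,
$i\in O$, form a basis of the lattice $\pr Q$. When all gaps are open, $\ga=\h$
and $\pr$ is the identity on $\h$.

\head{2. Periods and the phase.}
Every $x\in\h$ has an expansion $x=\sum_j\vf_j(x,w)y_j(w)$. We put
\begin{equation}\label{sharp}
\vf_j(x,w)=\frac{(x,y_j(w))}{1-w/U_j},\qquad
x^\sharp(z)=\sum_j\vf_j(x,w)\,Y_j(z).
\end{equation}
Wherever $L=g\la g^{-1}$ with regular $\la$, we have $x^\sharp=gxg^{-1}$.

By Lemma \ref{gaps}(i), $\vf_j(x,w)$ is holomorphic at a branch point if $x$ is
orthogonal to the roots of that point. Hence for $x\in\ga$ it is real analytic
on the closed band, and $x^\sharp$ is a smooth Hermitian loop. For $i\in O$, by
(ii) and (iii), $\vf_j(\al_i,w)$ is real and analytic on the $i$-th gap except
at $U_i$. Near $U_i$ it is $(w-U_i)^{-1/2}$ times a holomorphic function. So we
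can define the real periods
\begin{equation}\label{per}
S_j(x)=\frac1\pi\int_{-2}^2\frac{\vf_j(x,w)\,dw}{\sqrt{4-w^2}},\qquad
T_{ij}=2\int_{{\rm gap}\ i}\frac{\vf_j(\al_i,w)\,|dw|}{\sqrt{w^2-4}},
\end{equation}
for $x\in\ga$ and $i\in O$.

Let ${\cal A}$ be the space of smooth loops that commute pointwise with $L$, and
put ${\cal A}_\pm={\cal A}\cap\n_\pm$. On the circle, $L(z)$ is regular
semisimple for $z\ne\pm1$. So the elements of ${\cal A}$ commute pointwise. If
$\xi=g\xi^0g^{-1}$ and $\eta=g\eta^0g^{-1}$ with $\xi^0,\eta^0$ in
$\h_{\mathbb C}$, then
\begin{equation}\label{frame}
(d\xi,\eta)=(d\xi^0,\eta^0).
\end{equation}
In particular, $(dx^\sharp,\eta)=0$ and $\Om(x^\sharp,\eta)=0$ for $x\in\ga$ and
$\eta\in{\cal A}$.

\begin{lem}\label{split}
For every real combination $X=\sum t'_jY_j$ there is a unique $x\in\ga$ such
that
\begin{equation}\label{xt}
S_j(x)=t'_j,\qquad j\in O .
\end{equation}
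For this $x$ one has $X=x^\sharp+\xi+\xi^*$ with $\xi\in{\cal A}_+$.
\end{lem}

\pf By the bound on the degrees, $z^{\pm1}Y_j\in{\cal A}_\pm$. The number
$S_j(x)$ is the constant term of the Fourier series of $\vf_j(x,z+z^{-1})$.
Therefore
$$
x^\sharp-\sum_jS_j(x)Y_j\in{\cal A}_++{\cal A}_- .
$$
Let $j\notin O$. The Hermitian element $Y_j(\epsilon_j)$ has zero norm by
(\ref{Y}). So $Y_j=(z-\epsilon_j)Z$, where the components of $Z$ have degrees
strictly between $-h$ and $0$. Then $zZ\in{\cal A}_+$ and $Z\in{\cal A}_-$, and
hence $Y_j\in{\cal A}_++{\cal A}_-$. Thus (\ref{xt}) implies
$X-x^\sharp\in{\cal A}_++{\cal A}_-$. This loop is Hermitian, so it equals
$\xi+\xi^*$.

Since $\dim\ga=|O|$, it remains to show that $X=0$ forces $x=0$. In this case
$0=-\Om(\xi,x^\sharp)=\Om(\xi,\xi^*)$. By (\ref{pos}), $\xi$ is a constant
nilpotent element. It commutes with a regular semisimple element, so $\xi=0$ and
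$x=0$. \epf

Let $x(\bt)$ be the solution of (\ref{xt}) for $X=\sum t_jX_j$. Let
$(X-x^\sharp)_n$ denote the Fourier coefficients of $X-x^\sharp$, with
$x=x(\bt)$. Define a quadratic form $q$ and a linear map $B:\ga\to\ga$ by
\begin{equation}\label{qB}
q(\bt)=\sum_{n\ge1}n\,\|(X-x^\sharp)_n\|^2,\qquad
S_j(B\pr\al_i)=T_{ij}\quad(i,j\in O).
\end{equation}
Clearly $x(\bt)$ and $B$ depend only on the spectral curve. The same holds for
$q=\Om(\xi,\xi^*)$, by (\ref{frame}). Indeed, the proof of the lemma expresses
$\xi$ through the $Y_j$ with scalar coefficients determined by the curve.

The rest of the Cauchy data enters through one vector. There is a smooth unitary
loop $g(z)$ with
$$
x^\sharp=gxg^{-1}\qquad\mbox{for all }x\in\ga .
$$
To see this, take $x=\sum_{i\in O}\om_i$. Its stabilizer in the compact form of
$G$ is connected and fixes $\ga$ pointwise. So the loop $x^\sharp$ in the orbit
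of $x$ lifts to a loop $g$, and this $g$ serves for all of $\ga$. When all gaps
are open, $g$ is just a loop that diagonalizes $L$. Choose any such $g$ and
define the {\em Berry phase} $\zeta\in\ga$ by
\begin{equation}\label{berry}
(\zeta,x)=\frac1{2\pi\ii}\oint(g^{-1}dg,x),\qquad x\in\ga .
\end{equation}

\head{3. The formula.}
For the nodes with $n_i=1$ put
\begin{equation}\label{theta}
\Te_i(x)=\sum_{\mu\in\pr(\om_i+Q)}\exp\left\{-\tfrac12(\mu,B\mu)+(\mu,x)\right\}.
\end{equation}
These are Riemann theta functions with characteristics.

\begin{theor}\label{main}
Let $\g$ be of type $A$, $D$ or $E$, and let the real Cauchy data be arbitrary.
Then $B$ is symmetric and positive definite, and the equation
\begin{equation}\label{x0}
\nabla\log\Te_0(x_0)=\zeta
\end{equation}
has a unique solution $x_0\in\ga$. For every dominant weight $\La$ of level $k$,
\begin{equation}\label{res}
\tau_\La(\bt)=\exp\left\{\tfrac k2\,q(\bt)-k(\zeta,x(\bt))\right\}
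\frac{\Te_\La(x_0+x(\bt))}{\Te_\La(x_0)},
\end{equation}
where
$$
\Te_\La(x)=\sum_{\mu\in\pr(\bar\La+Q)}c_\La(\mu)
\exp\left\{-\frac{(\mu,B\mu)}{2k}+(\mu,x)\right\}
$$
and the constants $c_\La(\mu)\ge0$ depend only on $\mu$ modulo $k\pr Q$. For the
nodes with $n_i=1$ one can take $\Te_{\La_i}=\Te_i$.
\end{theor}

\begin{cor}\label{sol}
The solution of the Cauchy problem is
$$
(\om_i,u(\bt)-u)=\log
\frac{\Te_{\La_i}(x_0+x(\bt))\,\Te_0(x_0)^{n_i}}
{\Te_0(x_0+x(\bt))^{n_i}\,\Te_{\La_i}(x_0)} .
$$
For $n_i=1$,
$$
a_i(\bt)=q(1,0,\dots,0)+\p_t^2\log\Te_i(x_0+x(\bt)).
$$
The other $a_i$, and the solutions of the lattices of all other affine types,
are expressed through the series {\rm(\ref{theta})} by Sections 3.2 and 3.3.
\end{cor}

The corollary follows from the theorem and Proposition \ref{proj}. Its last
statement shows that the constants $c_\La$ of higher level are not needed to
write down the motion. In type $E_8$ there is only one series (\ref{theta}), and
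one substitutes (\ref{res}) with $\La=\La_0$ in Proposition \ref{E8}.

\head{4. Proof of the theorem.}
As in the case of ${\rm SL}_N$ \cite{SW,Sch}, the periods come from elements of
the centralizer of $L$ that can be factorized inside it. We construct these
elements from the integrals (\ref{per}).

\medskip\noindent{\em Step 1. The Gaussian factor.}
Write $X=x^\sharp+\xi+\xi^*$ with $x=x(\bt)$. In the extended algebra,
$x^\sharp$ commutes with $\xi$ and $\xi^*$, and $[\xi,\xi^*]=q\,\bc$. Hence
$$
\Exp X=e^{q\bc/2}\,\Exp\xi^*\,\Exp x^\sharp\,\Exp\xi .
$$
By (\ref{Ad}), $\widehat{\rm Ad}_g\,x=x^\sharp+(\zeta,x)\bc$. Let $\hat g$ be a
unitary lift of $g$ and put $\Phi_\La(x)=\Delta_\La(\hat ge^x\hat g^{-1})$. Then
\begin{equation}\label{Phi}
\tau_\La(\bt)=e^{kq/2}\Delta_\La(\Exp x^\sharp),\qquad
\Delta_\La(\Exp x^\sharp)=e^{-k(\zeta,x)}\Phi_\La(x).
\end{equation}

\medskip\noindent{\em Step 2. The imaginary periods.}
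For $x\in\ii\ga$, the function $\Phi_\La(x)$ is the matrix element of $e^x$ in
the unit vector $\hat g^{-1}|\La\rangle$. Decomposing this vector by weights, we
get
\begin{equation}\label{four}
\Phi_\La(x)=\sum_{\mu\in\pr(\bar\La+Q)}p_\mu e^{(\mu,x)},\qquad
p_\mu\ge0,\quad\sum p_\mu=1 .
\end{equation}
The function $\Phi_\La$ is entire, so this Fourier series converges on all of
$\ga_{\mathbb C}$. In particular $\Phi_\La>0$ on $\ga$.

\medskip\noindent{\em Step 3. Factorization along a gap.}
Fix $i\in O$. The preimage of the $i$-th gap in the $z$-plane is a real segment
$J$, which crosses the unit circle at $\epsilon_i$. Orient $J$ away from the
origin and put
$$
F_j(z)=\int_J\frac{\vf_j(\al_i,s+s^{-1})}{s-z}\,ds .
$$
Then $F_j(0)=T_{ij}$ and $F_j(\infty)=0$. Define
$$
\gamma_-=\exp\sum_jF_jY_j,\qquad \gamma_+=\exp\eta,\qquad
\eta=\sum_j(T_{ij}-F_j)Y_j .
$$
Their product is $\exp\sum_jT_{ij}Y_j$. We claim that $\gamma_\pm\in N_\pm$.

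The left boundary value of $\sum F_jY_j$ on $J$ exceeds the right one by
$2\pi\ii\,\al_i^\sharp$. Outside a finite set $\al_i^\sharp$ is conjugate to
$\al_i$, so $\exp(2\pi\ii\,\al_i^\sharp)=1$. Hence $\gamma_\pm$ are holomorphic
across the interior of $J$.

Let $z_*$ be an end point of $J$. Near it, continue $\vf_j(\al_i,z+z^{-1})$ from
the left side of $J$ to the slit neighbourhood. The difference
$F_j-\pi\ii\,\vf_j$ has no jump and is $O(|z-z_*|^{-1/2})$, so it is
holomorphic. It is therefore enough to check that $\exp(\pi\ii\,\al_i^\sharp)$
is holomorphic at $z_*$.

Let $M\subset G$ be the centralizer of $\la(U_i)$, with Lie algebra
$\mathfrak m$. After a constant conjugation, $L(z_*)$ lies in $\mathfrak m$ and
has the semisimple part $\la(U_i)$. So ${\rm ad}\,L(z_*)$ is invertible on
$\g/\mathfrak m$. By the implicit function theorem there is a holomorphic
$g_1(z)\in G$ with $g_1(z_*)=1$ and $g_1^{-1}Lg_1\in\mathfrak m$ near $z_*$. For
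$z\ne z_*$ this element is conjugate under $M$ to $\la(w)$. By Lemma \ref{gaps},
the roots of $M$ are $\pm\al_i$ and roots orthogonal to $\al_i$. So
$\exp(\pi\ii\,\al_i)$ is central in $M$, and
$$
\exp(\pi\ii\,\al_i^\sharp)=g_1\exp(\pi\ii\,\al_i)\,g_1^{-1}
$$
is holomorphic. Thus $\gamma_\pm$ are holomorphic on $\mathbb C^*$. Finally,
$T_{ij}-F_j=O(z)$ at $0$, $F_j=O(z^{-1})$ at $\infty$, and
$z^{\pm1}Y_j\in\n_\pm$. This proves the claim.

Let $x\in\ga$. On the circle cut at $\epsilon_i$, the loop $x^\sharp$ commutes
with $\eta$, so (\ref{frame}) gives
$$
(\gamma_+^{-1}d\gamma_+,x^\sharp)=(d\eta,x^\sharp)=d(\eta,x^\sharp).
$$
The circle starts on the left side of $J$ and ends on the right side. Along it
$\eta$ increases by $2\pi\ii\,\al_i^\sharp(\epsilon_i)$. Therefore
\begin{equation}\label{wind}
P(\gamma_+,x^\sharp)=(\al_i^\sharp,x^\sharp)=(\al_i,x).
\end{equation}

\medskip\noindent{\em Step 4. The real periods.}
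Put $b_i=B\pr\al_i$. By (\ref{qB}) and Lemma \ref{split},
$\sum_jT_{ij}Y_j=b_i^\sharp+\xi+\xi^*$ with some $\xi\in{\cal A}_+$. Put
$\gamma'_+=\gamma_+e^{-\xi}$ and $\gamma'_-=\gamma_-e^{-\xi^*}$. Then
$$
\Exp b_i^\sharp=\gamma'_-\gamma'_+\,e^{s_i\bc}
$$
for some number $s_i$. Formula (\ref{wind}) holds for $\gamma'_+$ too, since
$\Om(\xi,x^\sharp)=0$. By (c) and (\ref{Ad}),
$$
\Delta_\La(\Exp(b_i+x)^\sharp)
=e^{ks_i}\Delta_\La\left(\gamma'_+(\Exp x^\sharp){\gamma'_+}^{-1}\right)
=e^{ks_i+k(\al_i,x)}\Delta_\La(\Exp x^\sharp).
$$
By (\ref{Phi}) this means
\begin{equation}\label{quasi}
\Phi_\La(x+b_i)=C_i^k\,e^{k(\al_i,x)}\Phi_\La(x),
\end{equation}
with a constant $C_i$ that does not depend on $\La$. Taking $\La=\La_0$ and
$x=0$, we see that $C_i>0$.

\medskip\noindent{\em Step 5. The coefficients.}
Apply the shifts $b_i$ and $b_j$ in (\ref{quasi}) in both orders. Since the
exponents are real, we get $(\al_i,b_j)=(\al_j,b_i)$. So $B$ is symmetric.
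Define $x_0\in\ga$ and the numbers $c_\La(\mu)\geq0$ by
$$
\log C_i=\tfrac12(\al_i,b_i)+(\al_i,x_0),\qquad
p_\mu=c_\La(\mu)\exp\left\{-\frac{(\mu,B\mu)}{2k}+(\mu,x_0)\right\}.
$$
Comparing the Fourier coefficients in (\ref{quasi}) gives
$p_\mu e^{(\mu,b_i)}=C_i^k\,p_{\mu-k\pr\al_i}$. This is the same as
$c_\La(\mu)=c_\La(\mu-k\pr\al_i)$. Thus $\Phi_\La(x)=\Te_\La(x_0+x)$ and
$\Te_\La(x_0)=1$, and (\ref{res}) follows from (\ref{Phi}).

For $k=1$ the function $c_\La$ is a positive constant, which cancels in
(\ref{res}). In particular the series (\ref{theta}) for $\Te_0$ converges
everywhere, and this forces $B>0$.

Finally, $\bar\La_0=0$, so by (c) the derivative of
$\Delta_{\La_0}(\Exp x^\sharp)$ vanishes at $x=0$. By (\ref{Phi}) this is
equation (\ref{x0}). Its solution is unique, because $\log\Te_0$ is strictly
convex on $\ga$. \epf

\section{Other constructions}

\noindent{\bf 1. Semi-infinite determinants.}\\
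For $\g={\rm sl}_N$ all nodes have level one. Represent the loop $e^X$ by a
doubly infinite $N$-periodic matrix, as in \cite{Ol}. Let $M_{m,j}$ be its
principal minor with the indices $m,\dots,j$. By (\ref{birk}) this matrix is the
Gram matrix of the columns of $b$. The matrices $b$ and $b^{-1}$ are bounded and
upper triangular.

The ratio $M_{m,j}/M_{m,j-1}$ is the squared distance from the $j$-th column of
$b$ to the span of the columns $m,\dots,j-1$. As $m\to-\infty$, it decreases to
$b_{jj}^2=\tau_j/\tau_{j-1}$, where the indices of $\tau$ are taken modulo $N$.
Theorem \ref{main} gives
$$
\lim_{m\to-\infty}\frac{M_{m,j}}{M_{m,j-1}}=
\frac{\Te_j(x_0+x(\bt))\,\Te_{j-1}(x_0)}{\Te_{j-1}(x_0+x(\bt))\,\Te_j(x_0)} .
$$
Up to conventions on signs and ordering, this is the identity suggested in
\cite{Ol}. Here it holds for all real data, with closed gaps allowed. The
appearance of theta functions in this case is not new. It follows from
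\cite{Kr,SW}, and Schwarz \cite{Sch} related the matrix elements of the basic
module of $\widehat{\rm SL}_N$ to the theta functions of nonsingular spectral
curves.

\head{2. Prym varieties and gauge theory.}
For general root systems, the linearization of the flows on abelian varieties
goes back to \cite{AvM,RS}. These varieties were described as Prym or
Prym--Tyurin varieties in \cite{Ka,Do,MW}, and their polarizations were studied
in \cite{LP}. Brini \cite{Br} constructed the curves and the linearization for
the relativistic $E_8$ chain. Jin and Yun \cite{JY} treat the Toda system of any
simple group as a Hitchin system. Mironov \cite{Mi} expressed the solutions of
the $G_2^{(1)}$ chain through theta functions of a non-principally polarized
surface.

A Gaussian multiplied by a theta series over the root lattice also occurs in the
blowup formula of ${\cal N}=2$ gauge theory. It was recognized as a Toda
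tau-function for ${\rm SU}(N)$ in \cite{MM}, and the other classical groups were
discussed in \cite{Ta}. Lattice sums for the level one tau-functions of the
non-autonomous Toda equations were proposed in \cite{BGT}.

These works suggest the general shape of (\ref{res}). Theorem \ref{main} proves
it for the minors of the projection method, uniformly in the root system and on
singular curves as well, and it determines the initial point by (\ref{x0}).
Together with Section 3, it gives all the coordinates from the Cauchy data. We
have not treated complex data, and we do not have a uniform closed expression
for the constants $c_\La$ of level greater than one.

\end{document}
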